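# Multi-Agent Contracts with Private Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal hires a team $S$ out of $n$ agents to produce expected value $f(S)$, and motivates their hidden effort with shares of the outcome. Existing algorithms for combinatorial value functions assume that she knows every agent's cost of effort. What if she only has independent priors? An agent can then understate his cost, get hired, and collect his share without working.

We show that constant-factor approximation survives. For XOS value functions, we compute a deterministic, ex-post incentive compatible mechanism whose utility for the principal is within a factor $30$ of the best such mechanism. For welfare the factor is $94$. Up to constants, the gap between welfare and utility is no larger than that of an auction for a single worker. For submodular functions, value queries suffice.

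Against Bayesian incentive compatible mechanisms, constant factors are impossible. For submodular functions, the best ratio achievable with polynomially many queries is $\Theta(\log n)$ if the team is announced, and $\Theta(\log\log n)$ if it may be concealed.

## 1 Introduction

When only the outcome of a joint project is observable, each team member is tempted to leave the work to the others [4, 17]. Dütting, Ezra, Feldman and Kesselheim [9] showed that the principal's optimal utility can nevertheless be approximated within a constant for all XOS value functions. Aharoni, Hoefer and Talgam-Cohen [2] extended this to welfare, and proved that optimal welfare and optimal utility differ by a constant factor.

Both results assume that the principal knows what effort costs each agent. Yet a principal who cannot see whether a freelancer works is unlikely to know the value of his time. *This paper develops the approximation theory of team contracts when both costs and actions are hidden.*

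**Setting.** Write $f(i:S)=f(S\cup i)-f(S\setminus i)$. With known costs, agent $i\in S$ works if his share is at least $c_i/f(i:S)$, so the principal's utility is
$$f(S)\Big(1-\sum_{i\in S}\frac{c_i}{f(i:S)}\Big).\tag{1}$$
We let each $c_i$ be private, drawn independently from a known distribution $F_i$. A mechanism asks for the costs and then selects a team and nonnegative payments.

In a procurement auction, an expensive agent loses money by pretending to be cheap. In a team he profits, since he can shirk and still receive a share of what the others produce. So the mechanism must pay even agents whom it does not hire.

### 1.1 Research Questions

**Question 1 (Approximation).** *How well can a polynomial-time algorithm approximate the optimal mechanism, for utility and for welfare?*

The answer depends on the notion of truthfulness. An *ex-post* mechanism is truthful even for an agent who knows the others' costs. A *Bayesian* (BIC) mechanism is truthful on average over them. We call a BIC mechanism *open* if it announces the team.

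The constant gap of [2] contrasts with auctions, where welfare can far exceed the designer's utility. Our model contains both auctions and team contracts.

**Question 2 (Gap).** *Does teamwork widen the welfare-utility gap beyond that of an auction?*

### 1.2 Our Contribution

| | Ex-post | Open BIC | BIC |
|---|---|---|---|
| **XOS** (value and demand queries) | $30$ utility, $94$ welfare | $\Theta(\log n)$ | $O(\log n)$, $\Omega(\log\log n)$ |
| **Submodular** (value queries) | $O(1)$ | $\Theta(\log n)$ | $\Theta(\log\log n)$ |

*Table 1: Approximation ratios within each class of mechanisms, for both objectives. The upper bounds are Theorems 3.1, 4.1, 5.1 and 5.2. The lower bounds (Theorem 6.1) are unconditional, and hold for submodular functions with demand queries and i.i.d. costs.*

**Results for ex-post mechanisms.** An agent who is hired whenever his cost is at most $\tau$ behaves like an agent of known cost $\tau/F_i(\tau)$ in (1). This leads to a new virtual cost, obtained by ironing the *square root* of Myerson's payment curve. One demand query at these virtual costs, followed by a trimming step, selects the team. No regularity of the priors is needed. The result cannot extend to subadditive functions, where an $\Omega(\sqrt n)$ lower bound holds even with known costs [9].

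The analysis also answers Question 2. Optimal welfare is at most $92$ times optimal utility, plus $3/2$ times the welfare of an auction for one worker.

**Results for Bayesian mechanisms.** In single-parameter auctions with independent types, Bayesian and dominant-strategy implementation are equivalent [15]. In teams, BIC mechanisms can beat ex-post ones by a factor $\Theta(\log n)$, even for additive $f$. They do so by paying information rents in small teams, where there is little to free-ride on.

Suitable small teams may be hard to find. Concealing the team provides a substitute: a hired agent works because he might be in a small group that depends on him. This yields the tight ratio $\Theta(\log\log n)$.

**Scope.** Our mechanisms and benchmarks are budget balanced in expectation. We have not optimized constants. The BIC ratio for XOS remains open between $\log\log n$ and $\log n$.

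**Paper organization.** Section 2 gives the model. Sections 3 and 4 treat ex-post mechanisms for XOS and submodular functions. Section 5 treats BIC mechanisms, and Section 6 proves the lower bounds.

### 1.3 Related Work

**Relation to contracts with known costs.** Besides [2, 9], constant approximations are known under budgets [13], with combinatorial actions [10], and against correlated equilibria [11]. Feldman, Schlesinger and Shani [14] obtain ratios $3.287$ and $6.128$ for submodular functions, with and without demand queries. We borrow square-root prices and the accompanying Cauchy–Schwarz argument from [9], and the separation of light and heavy agents from [2]. Our argument for posted shares resembles the doubling lemma of [10].

**Relation to contracts with private types.** McAfee and McMillan [18] study teams with private types but without limited liability. For one agent, see [3, 16]. In particular, Gottlieb and Moreira [16] show that limited liability can make screening useless. Cacciamani et al. [8] handle Bayesian multi-agent instances whose joint profiles are listed explicitly, which takes space exponential in $n$. The closest work is by Bollini, Castiglioni and Marchesi [6]. They find the optimal mechanism for assigning a task to *one* of many agents, whose abilities may also be private. There is no free-riding in their model, and for a single task the Bayesian and dominant-strategy optima coincide.

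**Additional works.** Other recent team models concern an uncertain state [12] or privately informed principals [20]. Our proofs use ironing [19], the stability of demand sets familiar from budget-feasible mechanisms [5], and a hidden-set construction in the style of [22].

## 2 Model

**Instance.** The value function $f:2^{[n]}\to\mathbb R_+$ is monotone, with $f(\emptyset)=0$ and $v_i:=f(\{i\})>0$. The project succeeds or fails, and $f(S)$ is its expected value when exactly the agents in $S$ work. Costs are independent. Cost $c_i$ has an explicitly given distribution function $F_i$ with finite support $C_i\subset(0,\infty)$. For numbers $z_i$ we write $z(S)=\sum_{i\in S}z_i$.

**Mechanisms.** A contract consists of a *retainer* $\beta_i\ge0$ and a *share* $\rho_i\ge0$, and pays $\beta_i+\rho_if(S)$ in expectation. This form is without loss under limited liability: a contract that pays less on success makes every type shirk, and can be replaced by a flat payment.

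A mechanism maps reported costs, possibly at random, to a team $S$, contracts, and a message for each agent. The message contains at least the agent's report, his contract, and whether he is hired. Each agent then privately chooses whether to work. He *obeys* if he works exactly when hired.

- A mechanism is *BIC* if reporting truthfully and obeying is a Bayes–Nash equilibrium. A deviation may change both the report and the action.
- It is *open* if every message contains $S$.
- It is *ex-post IC* if reporting truthfully and obeying remains optimal for an agent who knows the others' costs and the mechanism's coins in advance. Such a mechanism is BIC and can be made open.

**Benchmarks.** The *utility* $g$ is $\mathbb E f(S)$ minus expected payments. The *welfare* is $w=\mathbb E[f(S)-c(S)]$. Agents can always shirk, so their utilities are nonnegative and $w\ge g$. A mechanism is *balanced* if $g\ge0$.

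Let $OPT(g)$ and $OPT(w)$ be the suprema over balanced ex-post IC mechanisms. Define $BOPT(g)$ and $BOPT(w)$ likewise over balanced BIC mechanisms. With known costs, every feasible team in the sense of [2] gives a balanced ex-post IC mechanism.

**Value functions and oracle access.** Throughout, $f$ is XOS, that is, a maximum of nonnegative additive functions. This class contains all monotone submodular functions. XOS functions are subadditive, so $f(i:S)\le v_i$. They also satisfy [9, Lemma 2.1]
$$\sum_{i\in T}f(i:S)\le f(T)\qquad\text{for all }T\subseteq S.\tag{2}$$

A value query returns $f(S)$. A demand query at prices $\pi$ returns a maximizer of $f(S)-\pi(S)$. Ties are broken lexicographically, which can be enforced with $O(n)$ further queries by excluding agents one at a time. We use real arithmetic, including square roots.

To *prune* a set $U$ at prices $\pi$ is to repeatedly delete its first agent with $f(i:U)<\pi_i$, until there is none. Pruning never decreases $f(U)-\pi(U)$.

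**Virtual costs.** A *breakpoint* of a nondecreasing function on $C_i$ is a point that is the largest one with its function value. Given $h:C_i\to(0,\infty)$, take the lower convex hull of $(0,0)$ and the points $(F_i(\tau),h(\tau))$. Let $\bar h(c)$ be its slope just to the left of $F_i(c)$. Then $\bar h$ is positive and nondecreasing, and
$$\mathbb E[\bar h(c_i)\mathbf 1_{c_i\le\tau}]\le h(\tau),\quad\text{with equality at breakpoints of }\bar h.\tag{3}$$
The choice $h(\tau)=\tau F_i(\tau)$ gives Myerson's ironed virtual cost $\varphi_i$. The choice $h(\tau)=\sqrt{\tau F_i(\tau)}$ gives what we call the *root virtual cost*.

**Payments.** Fix a BIC mechanism and an agent $i$. Given his message, define his *free-riding payoff* $B$ and his *bonus* $p$ by
$$B=\mathbb E[\beta_i+\rho_if(S\setminus i)\mid\text{message}],\qquad p=\rho_i\,\mathbb E[f(i:S)\mid\text{message}].$$
The message is worth $B+(p-c)^+$ to an agent of cost $c$. Let $u_i(c)$ be the equilibrium utility of type $c$. Let $x_i(c)=\Pr[i\in S\mid c_i=c]$ and $r_i=\max_b\mathbb E[B\mid c_i=b]$.

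**Lemma 2.1.** *In a BIC mechanism:*

1. *$u_i(c)\ge r_i$ for every $c$.*
2. *There are $\lambda(\tau)\ge0$ with $x_i(c)=\sum_{\tau\ge c}\lambda(\tau)$ and $u_i(c)\ge u_i(\max C_i)+\sum_{\tau\ge c}\lambda(\tau)(\tau-c)$.*
3. *The expected payment to $i$ is at least $r_i+\mathbb E[\varphi_i(c_i)\mathbf 1_{i\in S}]$.*

*Proof.* Part 1 holds because any type can report $b$ and shirk. Reporting $c'$ and obeying gives $u_i(c)\ge u_i(c')+(c'-c)x_i(c')$ for all $c,c'$. Hence $x_i$ is nonincreasing, and summing over consecutive support points gives part 2. Type $c$ is paid $u_i(c)+cx_i(c)\ge r_i+\sum_{\tau\ge c}\lambda(\tau)\tau$. Taking expectations and applying (3) gives part 3. ∎

**Solo auctions.** Define
$$Solo(g)=\mathbb E\max_i(v_i-\varphi_i(c_i))^+,\qquad Solo(w)=\mathbb E\max_i(v_i-c_i)^+.$$
In either case, hire the first maximizer if the maximum is positive. Give him the share $\tau/v_i$, where $\tau$ is his highest winning report. A lone shirker earns nothing, so both auctions are ex-post IC.

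The first auction has utility $Solo(g)$ by (3). By Lemma 2.1, this is optimal among mechanisms that hire at most one agent. The second is balanced and has welfare $Solo(w)$. Both quantities are computable in polynomial time. If $Solo(g)=0$, then always $c_i\ge v_i$ and all benchmarks are zero. We therefore assume $Solo(g)>0$.

## 3 Constant Approximation and Welfare-Utility Gap for XOS

**Theorem 3.1.** *For XOS value functions, there is a polynomial-time algorithm with value and demand oracles that, with high probability, outputs a mechanism with utility at least $OPT(g)/30$ and a balanced mechanism with welfare at least $OPT(w)/94$. Both mechanisms are deterministic and ex-post IC, and run in polynomial time.*

**Corollary 3.2.** *For XOS value functions, $OPT(w)\le\frac32Solo(w)+92\,OPT(g)$.*

Thus the welfare-utility gap is at most $92+\frac32Solo(w)/Solo(g)$. The solo term is necessary: with one agent the problem is monopsony pricing, whose gap is unbounded.

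### 3.1 The Mechanism

A deterministic hiring rule is a *threshold rule* if, for every $i$ and $c_{-i}$, one of the following holds:

- Agent $i$ is never hired.
- He is hired exactly when $c_i\le\tau_i$, for some $\tau_i\in C_i$. The team is then the same set $U^i$ for all such reports, and $f(i:U^i)>0$.

The *threshold payments* are zero in the first case. In the second case, a hired agent receives the share $\tau_i/f(i:U^i)$. An agent who is not hired receives the retainer $\tau_if(U^i\setminus i)/f(i:U^i)$, which is what he would earn by lying and shirking.

**Lemma 3.3.** *A threshold rule $U$ with threshold payments is ex-post IC, and its utility is at least*
$$\mathbb E\Big[f(U)\Big(1-\sum_{i\in U}\frac{\tau_i/F_i(\tau_i)}{f(i:U)}\Big)\Big].$$

*Proof.* Fix $c_{-i}$ in the second case, and let $r$ be the retainer. Reports up to $\tau_i$ are worth $r+(\tau_i-c_i)^+$, and higher reports are worth $r$. So truthfulness and obedience are optimal. The agent is always paid at most $\tau_if(U^i)/f(i:U^i)$. He is hired with probability $F_i(\tau_i)$, so this amount equals the expectation over $c_i$ of his term in the formula. ∎

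Fix a *scale* $s\ge32\,Solo(g)$. An agent is *light* if $v_i\le s/8$, and *heavy* otherwise. Let $N$ be the set of light agents.

A *score* is a positive nondecreasing function $\psi_i$ on $C_i$ such that $\tau/F_i(\tau)\le\psi_i(\tau)^2$ at every breakpoint $\tau$. The root virtual cost is a score, since at a breakpoint (3) gives $\sqrt{\tau F_i(\tau)}\le F_i(\tau)\psi_i(\tau)$. Define
$$Z=\max_{S\subseteq N}\Big(f(S)-\sqrt s\sum_{i\in S}\psi_i(c_i)\Big),\qquad\mu(s)=\mathbb EZ.$$

> **Algorithm 1: Team mechanism at scale $s$**
>
> 1. Let $D\subseteq N$ be the demand set at prices $\sqrt s\,\psi_i(c_i)$. Set $m_i=f(i:D)$.
> 2. Let $T$ be the longest prefix of $D$, in index order, with $m(T)\le s/4$.
> 3. Prune $T$ at prices $m_i/2$. Hire the resulting set $U$, with threshold payments.

The analysis rests on three lemmas. The first bounds the utility of Algorithm 1.

**Lemma 3.4.** *For any scores, Algorithm 1 is ex-post IC and has utility at least $\frac14\min\{\mu(s),s/8\}$.*

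The other two bound an arbitrary mechanism. For such a mechanism, let $Y=\mathbb Ef(S\cap N)$, and let $P$ be the expected total payment to light agents.

**Lemma 3.5.** *Every BIC mechanism satisfies*
$$g\le5\,Solo(g)+Y-P,\qquad w+g\le\tfrac32Solo(w)+\tfrac{19}2Solo(g)+2Y-P.$$

**Lemma 3.6.** *With root virtual costs as scores, every ex-post IC mechanism satisfies $Y\le s/8+\mu(s)+\sqrt{2sP}$.*

*Proof of Theorem 3.1 and Corollary 3.2.* Use root virtual costs and the scales $s_j=32\,Solo(g)\cdot1.01^j$, for $j\ge0$. Since $0\le Z\le ns_j/8$, polynomially many samples estimate $\mu(s_j)$ within $s_j/800$ with high probability. Stop at the first scale $s=s_j$ whose estimate is at most $s/8$. This happens at the latest when $s\ge8f([n])$, so the number of scales is polynomial in the input length.

If $j=0$, output the solo auction for utility. Otherwise output Algorithm 1 at scale $s_{j-1}$, where $\mu(s_{j-1})\ge0.99s_{j-1}/8$. In both cases the utility is at least $G:=0.98s/32$, using Lemma 3.4 in the second.

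At the stopping scale, $\mu(s)\le1.01s/8$ and $Solo(g)\le s/32$. Also $\sqrt{2sP}-P\le s/2$ and $2\sqrt{2sP}-P\le2s$. Balanced mechanisms have $w\le w+g$, so Lemmas 3.5 and 3.6 give
$$OPT(g)\le(5+4+4.04+16)\tfrac s{32}\le30G,$$
$$OPT(w)\le\tfrac32Solo(w)+(9.5+8+8.08+64)\tfrac s{32}\le\tfrac32Solo(w)+92G.$$
Since $G\le OPT(g)$, the corollary follows. For welfare, output the solo auction for welfare if $Solo(w)\ge G$, and the mechanism above otherwise. ∎

**Remark 3.7.** The same search applies more generally. Suppose a test at scale $s$ either returns a mechanism of utility $\Omega(s)$, or certifies that $2Y-P=O(\Lambda s)$ throughout a class of mechanisms, where $\Lambda\ge1$. Suppose it always certifies when $s\ge8f([n])$. Then Lemma 3.5 yields an $O(\Lambda)$-approximation against that class, for both objectives.

### 3.2 Proof of Lemma 3.4

**Incentives.** Fix a light agent $i$ and $c_{-i}$. Neither the best set containing $i$ nor the best set avoiding $i$ depends on his report. The former is chosen exactly when his score is low enough. Steps 2 and 3 select $U$ using only $D$. Hence the rule is a threshold rule, and each threshold $\tau_i$ is a breakpoint.

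If $i\in U$, then $D$ is still demanded when he reports $\tau_i$, so $m_i\ge\sqrt s\,\psi_i(\tau_i)>0$. Thus $\tau_i/F_i(\tau_i)\le m_i^2/s$. Pruning ensures $f(i:U)\ge m_i/2$. By Lemma 3.3, the utility is at least $\mathbb EV$, where
$$V=f(U)\big(1-2m(U)/s\big).$$

**A pointwise bound.** Let $b=s/8$. We claim that $V\ge\frac12\min\{Z,b\}$. If $T=D$, nothing is pruned and $V\ge f(D)/2\ge Z/2$.

Otherwise $m(T)>s/8$, since every $m_i\le s/8$. By (2), $f(T)\ge m(T)$. Pruning then gives $f(U)\ge(m(T)+m(U))/2$. Therefore
$$V\ge\frac{m(T)}2+\frac{m(U)}2\Big(1-\frac{2(m(T)+m(U))}s\Big)\ge\frac{m(T)}2\ge\frac b2,$$
where we used $m(U)\le m(T)\le s/4$.

**Concentration.** Let $Z_i$ be the maximum defining $Z$, restricted to sets that avoid $i$. It does not depend on $c_i$. We have $Z_i=Z$ for $i\notin D$, and
$$0\le Z-Z_i\le m_i-\sqrt s\,\psi_i(c_i)\le b\qquad\text{for }i\in D.$$
By (2), $\sum_i(Z-Z_i)\le Z$. Writing $\mu=\mu(s)$, the Efron–Stein inequality [7, Theorem 3.1] gives $\operatorname{Var}Z\le\sum_i\mathbb E(Z-Z_i)^2\le b\mu$.

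Assume $\mu>0$, and set $\nu=\min\{\mu,b\}$ and $\theta=\nu/\mu\le1$. Since $\min\{z,b\}\ge z-z^2/(4b)$ for all $z$,
$$\mathbb E\min\{Z,b\}\ge\mathbb E\min\{\theta Z,b\}\ge\nu-\frac{\nu^2+b\nu}{4b}\ge\frac\nu2.\qquad∎$$

### 3.3 Proof of Lemma 3.5

**Cheap heavy agents are rare.** Let $J$ be the set of heavy agents with $c_i\le v_i/2$. Hiring the most valuable member of $J$ alone, at share $1/2$, is ex-post IC. Hence $\mathbb E\max_{i\in J}v_i\le2\,Solo(g)\le s/16$, and so $\Pr[J\ne\emptyset]\le1/2$. By independence,
$$\mathbb E\max_{i\in J}v_i\ge\sum_iv_i\Pr[J=\{i\}]\ge\tfrac12\mathbb Ev(J).$$
Thus $X:=v(J)+f(S\cap N)$ has expectation at most $4\,Solo(g)+Y$.

**Expensive heavy agents free-ride on each other.** Let $I$ be the set of hired heavy agents outside $J$, and let $k=|I|$. Obedience forces $\rho_i\ge c_i/v_i>1/2$ for $i\in I$. Therefore $r_i\ge\frac12\mathbb E[f(S\setminus i)\mathbf 1_{i\in I}]$. By (2), $\sum_{i\in I}f(S\setminus i)\ge(k-1)^+f(S)$. Lemma 2.1 now shows that the heavy agents are paid at least
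$$\mathbb E\big[\varphi(I)+\tfrac12(k-1)^+f(S)\big].\tag{4}$$

Take any numbers $d_i\ge0$ and $\gamma>0$, and set $\theta=(1-\gamma(k-1)^+)^+\in[0,1]$. Since $f(S)\le v(I)+X$,
$$f(S)-d(I)-\gamma(k-1)^+f(S)\le\theta\big(f(S)-d(I)\big)\le\theta k\max_i(v_i-d_i)^++X.\tag{5}$$
For $\gamma=1/2$ we have $\theta k\le1$. Then (4) and (5) with $d=\varphi$ prove the first inequality. For $\gamma=1/4$ we have $\theta k\le3/2$. Adding (5) for $d=\varphi$ and for $d=c$, and using (4), proves the second. ∎

### 3.4 Proof of Lemma 3.6

Fix a light agent $i$, the costs $c_{-i}$ and the coins. By ex-post IC, Lemma 2.1 applies conditionally on these. So if $i$ is ever hired, he is hired exactly when $c_i\le\tau_i$, for some $\tau_i\in C_i$. Let $B(b)$ and $p(b)$ be his free-riding payoff and bonus after report $b$, and let $\hat r_i=\max_bB(b)$. Every type is paid at least $\hat r_i$.

For $b\le\tau_i$, let types $b$ and $\tau_i$ imitate each other. This gives
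$$B(b)+p(b)-b\ \ge\ u_i(\tau_i)+\tau_i-b\ \ge\ B(b)+\tau_i-b.$$
Hence $p(b)\ge\tau_i$. So for the team $S$ hired after any such report, $\hat r_i\ge\tau_if(S\setminus i)/f(i:S)$. Equivalently,
$$\frac{f(i:S)}{f(S)}\ge\frac{\tau_i}{\tau_i+\hat r_i}.$$

Call $i$ *dominant* if $\hat r_i<\tau_i$, and *ordinary* otherwise. This label does not depend on $c_i$. A hired dominant agent has $f(i:S)>f(S)/2$, so by (2) each team contains at most one. For an ordinary agent,
$$\sigma_i:=\mathbb E_{c_i}\Big[\mathbf 1_{i\in S}\frac{f(i:S)}{f(S)}\Big]\ge\frac{\tau_iF_i(\tau_i)}{2\hat r_i}.$$
We have $\mathbb E\sum_i\sigma_i\le1$ by (2), and $\mathbb E\sum_i\hat r_i\le P$. By Cauchy–Schwarz,
$$\mathbb E\sum_{i\text{ ordinary}}\sqrt{\tau_iF_i(\tau_i)}\le\sqrt{2P}.\tag{6}$$

Let $S'$ be the set of hired ordinary agents. By (3) and (6), $\mathbb E\psi(S')\le\sqrt{2P}$. Finally, $Y\le s/8+\mathbb Ef(S')$ and $f(S')\le Z+\sqrt s\,\psi(S')$. ∎

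## 4 Submodular: Value Queries and Posted Shares

**Theorem 4.1.** *For submodular value functions, a polynomial-time algorithm with a value oracle finds, with high probability, balanced ex-post IC mechanisms that $O(1)$-approximate $OPT(g)$ and $OPT(w)$. Moreover, utility $\Omega(OPT(g))$ is achieved either by the solo auction, or by posting fixed shares of sum at most $1/2$ without asking for reports. In the latter case the guarantee holds in every Bayes–Nash equilibrium.*

We first give two tools, which Section 5 also uses. Fix a scale $s$ and let $\Delta=\sqrt{s/32}$.

An *offer* to a light agent has a *probability* $q>0$ and a *stake* $a>0$. Its *weight* is $\omega=\sqrt{aq}$, and its *effective cost* is $\hat c=a/q$. It is *usable* if $\hat c\le\Delta^2$ and its agent has $v_i\ge s/n$.

For a set $O$ of offers, let $\Phi(O)=\mathbb Ef(Q)$. Here each agent draws an independent uniform number in $[0,1]$, and joins $Q$ if it is at most the probability of one of his offers in $O$. For each fixed draw, $f(Q)$ is monotone and submodular in $O$. We call $O$ *good* if it consists of usable offers to distinct agents, $\omega(O)\le\Delta$, and $\Phi(O)\ge8\Delta^2$.

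**Lemma 4.2.** *Given polynomially many offers, one can in polynomial time and with high probability either find a good set, or certify that every set $O$ of these offers satisfies*
$$\Phi(O)\le2s+3s\,\omega(O)/\Delta.\tag{7}$$
*The second outcome always occurs if $s\ge8f([n])$.*

*Proof.* By Hoeffding's inequality and a union bound over all $O$, polynomially many draws give an empirical average $\hat\Phi$ within $s/16$ of $\Phi$ everywhere. Monotone submodular maximization under a knapsack constraint has a $(1-1/e)$-approximation [21]. Apply it to $\hat\Phi$, over usable offers, with weight budget $\Delta$. If the result has $\hat\Phi\ge5s/16$, keep each agent's most probable offer to obtain a good set.

Otherwise, every usable set of weight at most $\Delta$ has $\Phi\le s$. So does every single offer. Given $O$, split its usable offers into singletons, and merge two groups as long as both weigh at most $\Delta/2$. At most $1+2\omega(O)/\Delta$ groups remain, each with $\Phi\le s$. Agents with $v_i<s/n$ add at most $s$ in total. An offer with $\hat c>\Delta^2$ has $q<\omega/\Delta$, so it adds at most $s\omega/\Delta$. Subadditivity gives (7). ∎

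**Lemma 4.3.** *Let $O$ be good. Set $W=\sum_{i\in Q}\sqrt{\hat c_i}$, and obtain $U$ by pruning $Q$ at prices $2W\sqrt{\hat c_i}$. Then $\sum_ia_i\le\Delta^2$, and*
$$\mathbb E\Big[f(U)\Big(1-\sum_{i\in U}\frac{\hat c_i}{f(i:U)}\Big)\Big]\ge2\Delta^2.$$

*Proof.* The first claim follows from $a_i=\omega_i\sqrt{\hat c_i}\le\omega_i\Delta$. After pruning, the inner sum is at most $1/2$ and $f(U)\ge f(Q)-2W^2$. By independence, $\mathbb EW^2\le\omega(O)^2+\sum_ia_i\le2\Delta^2$. So the expectation is at least $\frac12(8\Delta^2-4\Delta^2)$. ∎

We also use the *correlation gap* [1]. If $f$ is monotone submodular, $T$ is a random set, and $Q$ contains each $i$ independently with probability at least $\Pr[i\in T]$, then $\mathbb Ef(Q)\ge(1-1/e)\,\mathbb Ef(T)\ge\frac12\mathbb Ef(T)$.

*Proof of Theorem 4.1.* For each light $i$ and each $\tau\in C_i$, create an offer with stake $\tau$ and probability $F_i(\tau)$. We use Lemma 4.2 as the test in Remark 3.7.

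**Case 1: (7) holds.** Consider an ex-post IC mechanism, with the notation of Section 3.4. Independently for each light $i$, draw $c_{-i}$ and the coins, and put the offer $(i,\tau_i)$ in $O$ if $i$ is ordinary. By (6), $\mathbb E\omega(O)\le\sqrt{2P}$. By the correlation gap, $\mathbb E\Phi(O)\ge\frac12\mathbb Ef(S')\ge\frac12(Y-s/8)$. So (7) gives $Y=O(s+\sqrt{sP})$, and hence $2Y-P=O(s)$.

**Case 2: a good set is found.** Let $\tau_i$ be its stakes, and let $Q=\{i:c_i\le\tau_i\}$. Hiring the set $U$ of Lemma 4.3 is a threshold rule. By Lemma 3.3, its utility is at least $2\Delta^2$.

Alternatively, post the shares $\rho_i=\omega_i/(2\Delta)$. Let $S$ be the set of workers in any Bayes–Nash equilibrium, and let $m_i=\mathbb Ef(i:S)$. By submodularity,
$$f(Q)\le f(S)+\sum_{i\in Q\setminus S}f(i:S).$$
If $\rho_im_i>\tau_i$, then $i$ works whenever $i\in Q$. Otherwise, since $f(i:S)$ is independent of $c_i$, his term has expectation at most $q_im_i\le q_i\tau_i/\rho_i=2\Delta\omega_i$. Hence $\mathbb Ef(S)\ge6\Delta^2$, and the principal keeps at least half of it. ∎

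## 5 Beyond Ex-Post: Bayesian Mechanisms

Let $\Gamma=\max_i(\max C_i/\min C_i)$.

**Theorem 5.1.** *For XOS value functions, $BOPT(g)=O(\Lambda)\,OPT(g)$ and $BOPT(w)=O(\Lambda)\,OPT(w)$, where $\Lambda=1+\ln\min\{n,\Gamma\}$.*

So the mechanisms of Sections 3 and 4 are $O(\log n)$-approximations against all BIC mechanisms. The ratio is constant if each agent's cost is known up to a constant factor. Concealing the team improves the worst-case ratio exponentially.

**Theorem 5.2.** *For submodular value functions, a polynomial-time algorithm with a value oracle finds, with high probability, balanced BIC mechanisms that $O(\log\log n)$-approximate $BOPT(g)$ and $BOPT(w)$. The mechanisms are exactly BIC and run in polynomial time.*

Both proofs use the following substitute for (6).

**Lemma 5.3.** *Consider a BIC mechanism with $Y\ge s/2$. There is a random set $T\subseteq N$, jointly distributed with the costs, such that $\mathbb Ef(T)\ge Y/2$ and $\sum_i\eta_i\le2\sqrt P$, where*
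$$t_i(c)=\Pr[i\in T\mid c_i=c],\qquad\eta_i=\sqrt{\mathbb E[c_i\,t_i(c_i)^2]}.$$

*Proof.* Let $T=S\cap N$ if $f(S\cap N)\ge Y/2$, and $T=\emptyset$ otherwise. Then $\mathbb Ef(T)\ge Y/2$. For $i\in T$ we have $f(S\setminus i)\ge Y/2-s/8\ge Y/4$. So for every $c$,
$$r_i\ge\tfrac Y4\,\mathbb E[\rho_i\mathbf 1_{i\in T}\mid c_i=c].$$
Every hiring message has bonus at least $c_i$. Therefore
$$m_i(c):=\mathbb E[f(i:S)\mathbf 1_{i\in S}\mid c_i=c]\ge c\,\mathbb E[\mathbf 1_{i\in T}/\rho_i\mid c_i=c].$$
Cauchy–Schwarz gives $c\,t_i(c)^2\le4r_im_i(c)/Y$. Now $\sum_{i\in N}r_i\le P$, and $\sum_{i\in N}\mathbb Em_i(c_i)\le Y$ by (2). A second application of Cauchy–Schwarz completes the proof. ∎

### 5.1 XOS: An Upper Bound of $O(\log n)$

*Proof of Theorem 5.1.* Let $\psi_i(c)=\min\{\sqrt{\tau/F_i(\tau)}:\tau\in C_i,\ \tau\ge c\}$. At a breakpoint the minimum is attained at the point itself, so $\psi_i$ is a score. Take $s=33\,OPT(g)$. Lemma 3.4 then forces $\mu(s)\le s/8$.

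Consider a BIC mechanism with $Y\ge s/2$. Obtain $T'$ from $T$ by removing the agents with $F_i(c_i)\le1/n$. At most one agent is removed in expectation. Moreover, $\psi_i(c)^2\le c\min\{\Gamma,1/F_i(c)\}$, and
$$\mathbb E\min\{n,\Gamma,1/F_i(c_i)\}\le\int_0^1\min\{n,\Gamma,1/u\}\,du=\Lambda.$$
By Cauchy–Schwarz, $\mathbb E\psi(T')\le\sqrt\Lambda\sum_i\eta_i\le2\sqrt{\Lambda P}$. Hence
$$Y/2\le s/8+\mathbb Ef(T')\le s/8+\mu(s)+2\sqrt{\Lambda sP}.$$
It follows that $2Y-P\le s+16\Lambda s$, which also holds when $Y<s/2$. Now apply Lemma 3.5. ∎

### 5.2 Submodular: An Upper Bound of $O(\log\log n)$

Let $L=\lceil2\log_2n\rceil+2$. Let $R=2^\ell$ be the least power of two that is at least $200L^3$, so that $\ell=O(\log\log n)$.

**Overview.** Each agent receives a random bonus from a ladder whose rungs differ by a factor $R$. Spacing the rungs this far apart loses a factor $O(\ell)$. Production uses only the lowest rung that covers the agent's cost. Truthfulness requires hiring him at the higher rungs as well. Those events are rare, so they can take place in side rounds where concealment keeps free-riding small.

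**Lemma 5.4 (Ladders).** *Fix an agent $i$ and $z\in(0,1]$, and let $a$ solve $\mathbb E\min\{1,a/c_i\}=z/2$.*

1. *Every $t:C_i\to[0,1]$ with $\mathbb Et(c_i)\ge z$ satisfies $az\le2\,\mathbb E[c_it(c_i)^2]$.*
2. *One can compute rungs $\tau_0<\tau_1<\cdots\le8a/z$ with $\tau_{k+1}=R\tau_k$, and probabilities $\lambda_k=\theta a/\tau_k$ for some $\theta\le1$, such that $\mathbb E\lambda_{k(c_i)}=z/(8\ell)$. Here $k(c)$ indexes the lowest rung that is at least $c$, and nonexistent rungs have probability zero.*

*Proof.* If $t>\min\{1,a/c\}$, then $ct>a$. So $ct^2\ge a(t-\min\{1,a/c\})$ always holds, and taking expectations proves part 1.

Let $j(c)$ be the least $j\ge0$ with $c\le a2^j$. Then $\mathbb E2^{-j(c_i)}\ge z/4$. Indices with $2^j>8/z$ contribute at most $z/8$ to this expectation. Among the other indices, some residue class modulo $\ell$ contributes at least $z/(8\ell)$. Take as rungs the numbers $a2^j$ in that class. With $\theta=1$ we get $\mathbb E\lambda_{k(c_i)}\ge z/(8\ell)$. Lower $\theta$ until equality holds. ∎

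**Lemma 5.5 (Concealment).** *Let $A$ be a set of light agents with all $v_i\ge s/n$. One can compute a distribution over teams $S\subseteq A$, with polynomial support, such that every $i\in A$ satisfies $\Pr[i\in S]=1/L$ and*
$$\frac{\mathbb E[f(S\setminus i)\mid i\in S]}{\mathbb E[f(i:S)\mid i\in S]}\le8L(|A|-1),$$
*with a positive denominator.*

*Proof.* Let $A_1=A$. Given a nonempty $A_j$, start from $E=A_j$ and repeatedly delete an agent with $f(i:E)<f(A_j)/(2L|E|)$. Since $\sum_{k\le n}1/k\le L$, the total loss in value is at most $f(A_j)/2$. So the process stops at a nonempty *block* $E_j$. Continue with $A_{j+1}=A_j\setminus E_j$.

All values $f(A_j)$ lie in $[s/n,ns]$. Divide the blocks into at most $L-1$ groups, within each of which these values differ by at most a factor $2$. Choose $S$ as follows.

- With probability $1/L$, hire a single block, choosing $E_j$ with probability $|E_j|/|A|$.
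- For each group, with probability $1/L$, draw a uniform $\xi\in[0,1]$ and hire all of the group's blocks with $|E_j|/|A|<\xi$.
- With the remaining probability, hire nobody.

An agent $i\in E_j$ is hired with probability exactly $1/L$. Every team containing him lies inside $A_{j'}$, where $j'$ is the first index in his group. So the numerator is at most $2f(A_j)$. The first option alone makes the denominator at least
$$\frac{|E_j|}{|A|}\cdot\frac{f(A_j)}{2L|E_j|}=\frac{f(A_j)}{2L|A|}.$$
The ratio is thus at most $4L|A|$, and it is zero when $|A|=1$. ∎

*Proof of Theorem 5.2.* For each light agent and each power of two $z\in[1/(2n),1]$, create an offer with the stake $a$ of Lemma 5.4 and probability $q=z/(8\ell)$. Again we use Lemma 4.2 as the test in Remark 3.7.

**Case 1: (7) holds.** Take a BIC mechanism with $Y\ge s/2$, and apply Lemma 5.3. Removing from $T$ the agents with $\mathbb Et_i<1/n$ loses expected value at most $s/8$. For each remaining agent, put in $O$ the offer with $\mathbb Et_i/2<z\le\mathbb Et_i$. By Lemma 5.4,
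$$\omega(O)\le\sum_i\frac{\eta_i}{2\sqrt\ell}\le\sqrt{P/\ell}.$$
Apply the correlation gap to the set that equals the reduced $T$ with probability $1/(16\ell)$ and is empty otherwise. This gives $\Phi(O)\ge(Y/2-s/8)/(32\ell)$. So (7) yields $Y=O(\ell s+\sqrt{\ell sP})$, and hence $2Y-P=O(\ell s)$. The same bound is trivial when $Y<s/2$.

**Case 2: a good set is found.** We construct a BIC mechanism with utility at least $\Delta^2/2$. Only agents with an offer take part, each with his own ladder. With $Q$ and $U$ as in Lemma 4.3, let $\kappa_i=\Pr[i\in U\mid i\in Q]$.

Partition the agents into $L$ classes, some possibly empty. One class has $\sqrt{\hat c_i}\le\Delta/n$. Within each other class, $\sqrt{\hat c_i}$ varies by at most a factor $2$. Recall that $a_i=\omega_i\sqrt{\hat c_i}$ and $q_i=\omega_i/\sqrt{\hat c_i}$. So the first class $\mathcal C$ has $a(\mathcal C)q(\mathcal C)\le\Delta^2$, and each other class has $a(\mathcal C)q(\mathcal C)\le2\omega(\mathcal C)^2$. Therefore
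$$\sum_{\mathcal C}a(\mathcal C)q(\mathcal C)\le3\Delta^2.\tag{8}$$

> **Algorithm 2: Ladder mechanism.** Run one of two rounds, each with probability $1/2$.
>
> *Production round (step $d=0$).* Each agent joins $Q$ independently with probability $\lambda_{k(c_i)}$. Hire and announce the pruned set $U$. Give each $i\in U$ the share $\tau_{k(c_i)}/f(i:U)$.
>
> *Side round.* Draw a step $d\ge1$ with probability $2^{-d}$, and a uniformly random class. Each agent of that class joins $A$ independently with probability $2^dL^2\kappa_i\lambda_{k(c_i)+d}$. Announce $A$, and draw a concealed team $S$ using Lemma 5.5. Give each $i\in S$ the share $\tau_{k(c_i)+d}/\mathbb E[f(i:S)\mid A,\ i\in S]$.

The probabilities in the side round are at most $(2/R)^dL^2\le1$. A coin of bias exactly $\kappa_i$ is obtained by simulating a production round with $i$ placed in $Q$.

**Incentives.** For every report $b$ and every rung $\tau_k\ge b$, agent $i$ is hired with bonus $\tau_k$ with probability exactly $\kappa_i\lambda_k/2$.

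The product $\lambda_k\tau_k$ is the same for all his rungs. Given that he joins $Q$ or $A$, the distribution of the team does not depend on his report. Hence step $d$ contributes the same amount $r_{i,d}$ to his expected free-riding payoff for every report $b$ for which rung $k(b)+d$ exists. Here $d$ ranges from $0$ to the index of his top rung, and $r_{i,d}$ is the amount for a report whose rung is $\tau_0$.

For each such $d$ for which rung $k(b)+d$ does not exist, pay him a retainer of expectation $r_{i,d}$. One independent simulation of step $d$, with $i$ placed in $Q$ or $A$, gives a nonnegative unbiased estimate to use as this retainer.

Type $c$ now obtains from report $b$ the utility
$$\sum_dr_{i,d}+\frac{\kappa_i}2\sum_{k:\,\tau_k\ge b}\lambda_k(\tau_k-c)^+.$$
This is maximized at $b=c$. A truthful agent's bonus covers his cost when he is hired, and he has no share otherwise. So the mechanism is BIC.

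**Utility.** The expected payment to $i$ is $\sum_dr_{i,d}$ plus his expected bonus. Since $\lambda_k\tau_k\le a_i=q_i\hat c_i$, step $0$ costs at most
$$\tfrac12\mathbb E\big[\mathbf 1_{i\in U}\,\hat c_if(U)/f(i:U)\big].$$
By Lemma 4.3, the expected value from production exceeds the total of these costs by at least $\Delta^2$.

For $d\ge1$ and $i$ in class $\mathcal C$, the expected number of other agents in $A$ is at most $(2/R)^dL^2q(\mathcal C)$. Lemma 5.5 gives
$$r_{i,d}\le\tfrac12a_i\cdot8L\cdot(2/R)^dL^2q(\mathcal C).$$
By (8), these terms sum to at most $48L^3\Delta^2/R\le\Delta^2/4$.

Finally, every rung of agent $i$ is at most $\hat c_i$, and he is hired in a side round with probability at most $q_i/R$. So side-round bonuses total at most $\sum_ia_i/R\le\Delta^2/4$. The utility is at least $\Delta^2/2$. ∎

## 6 Lower Bounds

**Theorem 6.1.** *The following hold with i.i.d. costs.*

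1. *There are additive instances with $BOPT(g)=\Omega(\log n)\cdot OPT(w)$.*
2. *For submodular functions, an algorithm that runs an open BIC mechanism using polynomially many value and demand queries has ratio $\Omega(\log n)$ against the best open BIC mechanism.*
3. *If the algorithm may run any BIC mechanism, its ratio is $\Omega(\log\log n)$, even against the best open one.*

*Parts 2 and 3 apply both to utility and to welfare subject to balance.*

Throughout, costs have support $\{\gamma2^{-j}:0\le j\le K\}$ with $\gamma\le1$, and $F(c)=c/\gamma$ on the support. This is a rounded uniform distribution. We first build a profitable mechanism.

**Lemma 6.2.** *Suppose a set $X$ of at least $2^K/\gamma$ agents satisfies $f(i:S)\ge1$ and $f(S)\le|S|+1/(4\gamma)$ for all $i\in S\subseteq X$. Then some open BIC mechanism has utility at least $(K-3)/(96\gamma)$.*

*Proof.* Let $z=1/(48\gamma)$ and $a=z/|X|$. Draw $d\in\{0,\dots,K\}$ with probability $\frac13(\frac23)^d$, and hire nobody with the remaining probability. Each agent of $X$ who reports $\gamma2^{-j}$ with $j\ge d$ is hired independently with probability $3a2^j(\frac34)^d\le1$. Announce the team $S$, and give this agent the share $\tau/f(i:S)$, where $\tau=\gamma2^{d-j}$.

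For every support point $\tau$ that is at least his report, an agent is thus hired with bonus $\tau$ with probability $a\gamma/\tau$. Given $d$, the expected number of other hired agents is at most $3z(K+1)(\frac34)^d$. So the expected free-riding payoff of any report is at most
$$\sum_{d=0}^Ka\gamma\Big(3z(K+1)\big(\tfrac34\big)^d+\frac1{4\gamma}\Big)\le\frac{a(K+1)}2.$$
Add a retainer that raises it to exactly this bound. Up to this common amount, type $c$ values report $b$ at $\sum_{\tau\ge b}(a\gamma/\tau)(\tau-c)^+$. So the mechanism is BIC.

The expected value is at least $\mathbb E|S|=z(K+1)$. Free-riding payoffs total $z(K+1)/2$, and bonuses total $z\sum_\tau\tau\le2z$. The utility is at least $z(K-3)/2$. ∎

*Proof of Theorem 6.1.*

**Additive lower bound.** Let $f(S)=|S|$, $\gamma=1$ and $K=\lfloor\log_2n\rfloor$. Lemma 6.2 gives $BOPT(g)=\Omega(\log n)$. Here $\sqrt{\tau F(\tau)}=F(\tau)$, so every root virtual cost equals $1$, and $\mu(32)=0$. Both solo benchmarks are at most $1$. Lemmas 3.5 and 3.6 with $s=32$ give $OPT(w)=O(1)$.

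**The hard instances.** For parts 2 and 3, let $n$ be large, and set
$$k=\lfloor n^{1/5}\rfloor,\qquad M=k^2,\qquad\gamma=8/M,\qquad b=\lfloor k^{1/40}\rfloor.$$
Let $H_j$ be the $j$th harmonic number, and let $h(j)=H_{\min\{j,k\}}/H_k$. Take $K=\lfloor\log_2k\rfloor$ in part 2, and $K=\lfloor\log_2H_k\rfloor$ in part 3. Let $X$ contain each agent independently with probability $1/(4k)$. Define
$$f_0(S)=|S|+Mh(|S|),\qquad f_X(S)=|S|+Mh\big(|S\setminus X|+\min\{|S\cap X|,b\}\big).$$
Both functions are monotone and submodular, because $h$ is concave and nondecreasing and its argument is a matroid rank function.

With probability $1-o(1)$ we have $|X|\ge k^3$. Also $h(b)\le1/32$ for large $n$. So Lemma 6.2 gives an open mechanism for $f_X$ with utility $\Omega(KM)$. It suffices to find such an $X$ for which the algorithm, if balanced, has expected value at most $6M$.

**The set $X$ stays hidden.** If $f_X(S)\ne f_0(S)$, then $|S\cap X|>b$ and $|S\setminus X|<k$. In that case the first $\min\{|S|,2k\}$ members of $S$ include at least $b$ members of $X$. For a fixed $S$, this has probability at most $\binom{2k}b(4k)^{-b}\le2^{-b}$.

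Since $f_X\le f_0$, a demand answer for $f_0$ is also the answer for $f_X$ whenever the two functions agree on it. Fix the costs and coins, and run the algorithm on $f_0$. Take a union bound over its value queries, its demand answers, its team $S$, and the sets $S\setminus i$. Except with probability $\mathrm{poly}(n)2^{-b}$ over $X$, the functions agree on all of these, and the run on $f_X$ is identical.

By averaging, fix $X$ with $|X|\ge k^3$ for which this agreement fails with probability at most $1/n$ over the costs and coins. From now on, $f=f_X$.

**Few hired agents are pivotal.** Call a hired agent *typical* if $f(i:S)=1$ and $f(S\setminus i)\ge M$. Under $f_0$, all members of a team larger than $k$ are typical. So the expected number of atypical hired agents is at most $k+1$.

The quantity $\sum_{i\in S}(f(i:S)-1)$ has nonnegative terms. It is at most $M/H_k$ when agreement holds, and always at most $M$ by (2) applied to $f(S)-|S|$. Its expectation is therefore at most $M/H_k+1$.

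Call a hiring message *regular* if, conditional on it, $\mathbb Ef(i:S)\le2$ and $\mathbb Ef(S\setminus i)\ge M/2$. A regular message has $B\ge pM/4$. Let $e_i$ be the probability that $i$ receives an irregular hiring message.

- In an open mechanism, an irregular message implies an atypical agent. So $\sum_ie_i\le k+1$.
- In general, a message with $\mathbb Ef(S\setminus i)<M/2$ makes the agent atypical with conditional probability at least $1/2$. Messages with $\mathbb Ef(i:S)>2$ have total probability at most $M/H_k+1$. So $\sum_ie_i\le2k+3+M/H_k$.

In both cases, our choice of $K$ gives $2^K\sum_ie_i\le2M$.

**Free-riding exhausts the value.** Let $c_0=\gamma2^{-K}$ be the lowest cost. Type $\gamma$ can report $c_0$ and then act optimally. Combining this with part 2 of Lemma 2.1 gives
$$\mathbb E\big[(\min\{p,\gamma\}-c_0)\mathbf 1_{i\in S}\mid c_i=c_0\big]\ge u_i(c_0)-u_i(\gamma)\ge\sum_\tau\lambda(\tau)(\tau-c_0).$$
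Add $c_0x_i(c_0)$ to both ends and use $\tau=\gamma F(\tau)$:
$$\mathbb E\big[\min\{p,\gamma\}\mathbf 1_{i\in S}\mid c_i=c_0\big]\ge\gamma\Pr[i\in S].$$
Type $c_0$ has probability $2^{-K}$, so irregular messages contribute at most $\gamma2^Ke_i$ to the left side. Counting only regular messages,
$$r_i\ge\frac{M\gamma}4\big(\Pr[i\in S]-2^Ke_i\big)=2\big(\Pr[i\in S]-2^Ke_i\big).$$

Total payments are therefore at least $2\mathbb E|S|-4M$, while the expected value is at most $\mathbb E|S|+M$. If the utility is nonnegative, then $\mathbb E|S|\le5M$ and the expected value is at most $6M$. The ratio is thus $\Omega(K)$, which proves parts 2 and 3. ∎

## References

[1] S. Agrawal, Y. Ding, A. Saberi, and Y. Ye. Correlation robust stochastic optimization. *SODA*, 2010.

[2] G. Aharoni, M. Hoefer, and I. Talgam-Cohen. Welfare and beyond in multi-agent contracts. arXiv preprint, April 2025.

[3] T. Alon, P. Dütting, and I. Talgam-Cohen. Contracts with private cost per unit-of-effort. *EC*, 2021.

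[4] M. Babaioff, M. Feldman, N. Nisan, and E. Winter. Combinatorial agency. *Journal of Economic Theory*, 2012.

[5] X. Bei, N. Chen, N. Gravin, and P. Lu. Budget feasible mechanism design: From prior-free to Bayesian. *STOC*, 2012.

[6] M. Bollini, M. Castiglioni, and A. Marchesi. Matching tasks to agents: Mechanism design for multi-agent contracts. arXiv:2610.31002, 2026.

[7] S. Boucheron, G. Lugosi, and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.

[8] F. Cacciamani, M. Bernasconi, M. Castiglioni, and N. Gatti. Multi-agent contract design beyond binary actions. *EC*, 2024.

[9] P. Dütting, T. Ezra, M. Feldman, and T. Kesselheim. Multi-agent contracts. *STOC*, 2023.

[10] P. Dütting, T. Ezra, M. Feldman, and T. Kesselheim. Multi-agent combinatorial contracts. *SODA*, 2025.

[11] P. Dütting, T. Ezra, M. Feldman, and T. Kesselheim. Black-box lifting and robustness theorems for multi-agent contracts. *EC*, 2026.

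[12] P. Dütting, Y. Li, I. Talgam-Cohen, and J. Wu. Transparency in team contracts. arXiv:2611.07494, 2026.

[13] M. Feldman, Y. Gal-Tzur, T. Ponitka, and M. Schlesinger. Budget-feasible contracts. *EC*, 2025.

[14] M. Feldman, M. Schlesinger, and S. Shani. Settling the complexity landscape of multi-agent contracts with binary actions. arXiv:2609.34665, 2026.

[15] A. Gershkov, J. Goeree, A. Kushnir, B. Moldovanu, and X. Shi. On the equivalence of Bayesian and dominant strategy implementation. *Econometrica*, 2013.

[16] D. Gottlieb and H. Moreira. Simple contracts with adverse selection and moral hazard. *Theoretical Economics*, 2022.

[17] B. Holmström. Moral hazard in teams. *Bell Journal of Economics*, 1982.

[18] R. P. McAfee and J. McMillan. Optimal contracts for teams. *International Economic Review*, 1991.

[19] R. B. Myerson. Optimal auction design. *Mathematics of Operations Research*, 1981.

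[20] Y. Shi, R. Lavi, and J. Zhang. BROCADE: Broker-based contract design for the multi-agency model. arXiv:2610.35291, 2026.

[21] M. Sviridenko. A note on maximizing a submodular set function subject to a knapsack constraint. *Operations Research Letters*, 2004.

[22] Z. Svitkina and L. Fleischer. Submodular approximation: Sampling-based algorithms and lower bounds. *SIAM Journal on Computing*, 2011.
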